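\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathpazo}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cut}[1]{\lVert #1\rVert_{\partial}}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\fro}[1]{\lVert #1\rVert_{\mathrm F}}

\title[Packing rainbow forests]{A short proof of the packing theorem for equally sized rainbow forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Xu recently showed that if $1\le k\le2m$ and no color appears more than
$m$ times in an edge-colored simple graph with $km$ edges, then the graph
has $(1-o(1))m$ edge-disjoint rainbow forests with exactly $k$ edges each.
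We give a shorter proof. After passing to a multigraph on $O(m)$ vertices,
we remove random forests of small maximum degree and follow a single
quantity, the discrepancy of the cuts. A second moment calculation keeps
this quantity small. The only results quoted in the proof are the Chernoff
bound and Edmonds' matroid intersection theorem.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}
When can almost all edges of an edge-colored graph be divided into rainbow
forests of a prescribed size? A forest is called \emph{rainbow} if no color
is repeated on it, and a coloring is \emph{globally $m$-bounded} if no color
class has more than $m$ edges. In this note a graph is always finite and
simple, while a multigraph may have parallel edges but no loops.

Montgomery, Pokrovskiy, and Sudakov~\cite[Conjecture~10.2]{MPS} proposed
that a proper, globally $m$-bounded coloring of a graph with $km$ edges
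should yield nearly $m$ edge-disjoint rainbow forests with $k$ edges each.
Xu~\cite{Xu} observed that this requires $k\le2m$, since otherwise all $km$
edges fit on $k$ vertices. Xu also proved the conjecture in the whole
remaining range, without assuming that the coloring is proper. Our purpose
is to give a simpler proof of that result.

\begin{theorem}[Xu~{\cite[Theorem~1.1]{Xu}}]\label{thm:main}
Given $\varepsilon>0$, there is an $m_0$ with the following property. If
$m\ge m_0$ and $1\le k\le2m$ are integers, and $G$ is a graph with $km$
edges and a globally $m$-bounded edge-coloring, then $G$ contains at least
$(1-\varepsilon)m$ pairwise edge-disjoint rainbow forests with exactly $k$
edges each.
\end{theorem}

The most studied case is that of spanning trees in $K_n$. For proper
colorings, linearly many edge-disjoint rainbow spanning trees were found
in~\cite{BLM,PS}, and $(1-o(1))n/2$ in~\cite{MPS}. For one-factorizations
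of large complete graphs, Glock, K\"uhn, Montgomery, and Osthus~\cite{GKMO}
obtained the full decomposition conjectured by Brualdi and
Hollingsworth~\cite{BH}. For colorings that are merely globally
$\lfloor n/2\rfloor$-bounded, Carraher, Hartke, and Horn~\cite{CHH} obtained
$\Omega(n/\log n)$ trees. Applying Theorem~\ref{thm:main} to any $km$ edges
of $K_n$, with $k=n-1$ and $m=\lfloor n/2\rfloor$, improves this as follows.

\begin{coro}[Xu~{\cite[Corollary~1.2]{Xu}}]
If no color appears on more than $\lfloor n/2\rfloor$ edges of $K_n$, then
there are $(1-o(1))n/2$ pairwise edge-disjoint rainbow spanning trees.
\end{coro}

We keep Xu's plan of removing one forest at a time, each obtained by merging
small color classes, sampling within the classes, and applying matroid
intersection. The device of moving a few edges out of a nearly complete
subgraph on $2m$ vertices is also taken from~\cite{Xu}. The main work is to
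show that the process can continue. In~\cite{Xu} this is done with a family
of $\exp(O(\sqrt m\log m))$ test sets, a count of the vertex sets that span
almost all edges, exponential moment estimates for a conditioned sample, and
an exponential potential.

Two observations replace these steps. First, the edges at vertices of low
degree can be gathered into bundles of parallel edges. In the resulting
multigraph, which has $O(m)$ vertices, all the forest constraints follow
once every cut has about its initial weight. Second, if the forests have
small maximum degree, the random fluctuations of all cuts are bounded at
once by squaring a Laplacian matrix and taking expectations. In addition, we
fix one good sample at each step, so that no conditioned distribution has
to be analyzed, and we treat all $k\le2m$ together.

These tools have familiar sources. Turning stars into parallel classes is a
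standard way to reduce a graphic matroid to a partition matroid
(see~\cite{BSY}). Preserving cuts by sampling goes back to
Karger~\cite{Karger}. The squaring argument is an elementary instance of the
doubling step in proofs of martingale inequalities, such as those of
G.~Pisier and Q.~Xu~\cite{PX}.

\section{Edge weights in cuts}\label{sec:cuts}
Let $H=(V,E)$ be a multigraph. For $U\subseteq V$, we denote by $E(U)$ and
$\partial U$ the sets of edges having two ends and exactly one end in $U$,
respectively, and we abbreviate $\partial\{v\}$ to $\partial v$. The
indicator vector of a set $A$ is $\one_A$. For $x\in\mathbb R^E$ and
$A\subseteq E$, set $x(A)=\sum_{e\in A}x(e)$, and define the seminorm
\[
 \cut{x}=\max_{\emptyset\ne S\subseteq V}\frac{|x(\partial S)|}{|S|}.
\]
We call $x\ge0$ a \emph{fractional $k$-forest} if $x(E)=k$ and
$x(E(U))\le|U|-1$ for every nonempty $U$ inducing a connected subgraph.

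The following operation will be used twice. Given a partition into nonempty
parts of size at most $b$, to \emph{merge up to $b$} is to unite two parts of
total size at most $b$ for as long as this is possible. Afterwards no part
is larger than $b$, and all but at most one are larger than $b/2$.

\begin{lemma}\label{lem:reduction}
Let $0<\alpha\le1/4$, let $m$ be a sufficiently large integer, and put
$d=\lceil\alpha m\rceil$ and $\eta=\alpha/20$. Let $G$ be a graph whose edge
set $E$ has size $km$, where $1\le k\le2m$, and put $w=\one_E/m$. There are a
multigraph $H$ with the same edge set $E$ and a set $R\subseteq E$ of at
most $d$ edges such that
\begin{enumerate}
\item[(i)] every forest of $H$ that avoids $R$ is a forest of $G$;
\item[(ii)] $H$ has at most $18m$ vertices and maximum degree at most $8m$;
\item[(iii)] in $H$, every $x\ge0$ with $x(E)=k$ and $\cut{x-w}\le\eta$ is a
fractional $k$-forest.
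\end{enumerate}
\end{lemma}

\begin{proof}
Call a set of $2m$ vertices \emph{crowded} if fewer than $d$ of its pairs
are nonadjacent. There is at most one crowded set in $G$. Indeed, given two
such sets $U\ne U'$, the edges inside $U$ and those at a vertex of
$U'\setminus U$ would number more than
$\binom{2m}2-d+(2m-1-d)\ge2m^2$. If there is a crowded set, let $R$ consist
of $d$ of its edges, and move each edge of $R$ to its own pair of new
vertices. Otherwise let $R=\emptyset$. Since new vertices have degree one,
the resulting graph $G'$ has no crowded set.

Now repeatedly delete from $G'$ a vertex of current degree at most $m/2$.
In the graph $K$ that remains, which may be empty, all degrees exceed $m/2$,
so $K$ has at most $4k\le8m$ vertices. Each deletion removes a star with at
most $m/2$ edges. Merge the edge sets of the nonempty stars up to $m/2$, and
call the resulting parts \emph{bundles}. Form $H=(V,E)$ from $K$ by adding,
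for each bundle, two new vertices joined by all the edges of that bundle.

A cycle of $G$ that avoids $R$ is a cycle of $G'$. Either it lies in $K$, or
its two edges at its first deleted vertex are parallel in $H$. This
gives~(i).

Put $n=|V|$. For $U\subseteq V$, write $u=|U|$ and $q=k-|E(U)|/m$. All but at
most two vertices of $H$ have degree greater than $m/4$, and exactly $qm$
edges have an end outside $U$. Summing the degrees outside $U$ gives
\begin{equation}\label{eq:outside}
 n-u\le8q+2.
\end{equation}
For $U=\emptyset$ this reads $n\le8k+2\le18m$. The degree bound in~(ii) holds
because $K$ is simple and bundles have at most $m/2$ edges.

For~(iii), put $\nu=x-w$ and $W=V\setminus U$. Since
$\sum_{v\in V}\nu(\partial v)=2\nu(E)=0$, we have
\[
 2\nu(E(U))=\sum_{v\in U}\nu(\partial v)-\nu(\partial U)
 =-\sum_{v\in W}\nu(\partial v)-\nu(\partial W).
\]
Hence $\nu(E(U))\le\eta\min(u,n-u)$. The constraint $x(E(U))\le u-1$ is
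automatic for $u=1$ and for $u>k$. It therefore suffices to check that
\begin{equation}\label{eq:slack}
 \sigma:=u-1-|E(U)|/m\ge\eta\min(u,n-u)
\end{equation}
whenever $2\le u\le k$ and $U$ induces a connected subgraph.

If $U$ is the pair of ends of a bundle, then $\sigma\ge1/2\ge\eta u$.
Otherwise $U$ lies in $K$, so $|E(U)|\le\binom u2$ and
$\sigma\ge(u-1)(2m-u)/(2m)$. For $u\le m$ this gives
$\sigma\ge u/4\ge\eta u$. For $m<u<2m$ it gives $\sigma\ge(2m-u)/2$, while
for $u=2m$ we have $\sigma\ge d/m\ge\alpha$ because $U$ is not crowded. In
the last two cases $\sigma\ge\alpha(k+1-u)$. As $q=\sigma+(k+1-u)$, it
follows that $1\le q\le2\sigma/\alpha$. Now \eqref{eq:outside} yields
$n-u\le10q\le\sigma/\eta$, which proves \eqref{eq:slack}.
\end{proof}

The second lemma bounds the fluctuations of all cuts simultaneously.

\begin{lemma}\label{lem:moment}
Let $H=(V,E)$ be a multigraph on $n$ vertices. Let $z_1,\dots,z_T$ be random
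vectors in $\mathbb R^E$ with $\E(z_j\mid z_1,\dots,z_{j-1})=0$, and suppose
that always $\sum_{e\in\partial v}|z_j(e)|\le\rho$ for all $v$ and $j$. Then
\[
 \E\cut{z_1+\dots+z_T}^2\le12T\rho^2\sqrt n.
\]
\end{lemma}

\begin{proof}
Write $\op{\cdot}$ and $\fro{\cdot}$ for the operator and Frobenius norms of
$V\times V$ matrices. The Laplacian
$L(z)=\sum_{e=ab}z(e)(\one_a-\one_b)(\one_a-\one_b)^{\top}$ satisfies
$\one_S^{\top}L(z)\one_S=z(\partial S)$, so $\cut z\le\op{L(z)}$. Put
$D_j=L(z_j)$ and $M_j=D_1+\dots+D_j$, with $M_0=0$. Each $D_j$ is symmetric
with absolute row sums at most $\beta=2\rho$, so $\op{D_j}\le\beta$.
Expanding the square gives
\[
 M_T^2=\sum_{j=1}^TD_j^2+Q+Q^{\top},\qquad\text{where }
 Q=\sum_{j=1}^TM_{j-1}D_j.
\]
Both $D_j$ and $M_{j-1}D_j$ have mean zero given $z_1,\dots,z_{j-1}$. Thus in
every entry of $M_j$ and of $Q$ the second moments of the summands add, and
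\[
 \E\fro{M_j}^2=\sum_{i=1}^j\E\fro{D_i}^2\le Tn\beta^2,\qquad
 \E\fro Q^2=\sum_{j=1}^T\E\fro{M_{j-1}D_j}^2\le T^2n\beta^4.
\]
The last step uses $\fro{M_{j-1}D_j}\le\beta\fro{M_{j-1}}$. Since $M_T$ is
symmetric, we conclude that
\[
 \E\op{M_T}^2=\E\op{M_T^2}\le T\beta^2+2\,\E\fro Q\le3T\beta^2\sqrt n.
 \qedhere
\]
\end{proof}

\section{Removing the forests}\label{sec:packing}
We quote two classical results. The Chernoff bound says that if $Z$ is a sum
of independent random variables with values in $[0,b]$, and $\E Z\le\mu$,
then
\begin{equation}\label{eq:chernoff}
 \Prob(|Z-\E Z|\ge a)\le2\exp\bigl(-a^2/(3b\mu)\bigr)\qquad(0<a\le\mu).
\end{equation}
Edmonds' theorem~\cite{Edmonds} (see~\cite[Corollary~41.12b]{Schrijver})
concerns two matroids on one ground set, with rank functions $r_1$ and $r_2$.
It says that if $y\ge0$ and $y(B)\le\min(r_1(B),r_2(B))$ for every subset
$B$, then $y=\E\one_F$ for some random set $F$ that is always independent in
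both matroids.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose without loss of generality that $\varepsilon\le1/2$, and let $m$ be
large in terms of $\varepsilon$. Apply Lemma~\ref{lem:reduction} with
$\alpha=\varepsilon/3$, and take $d$, $\eta$, $w$, $R$ and $H=(V,E)$ from it.
Edges keep their colors. Until the final paragraph, forests, degrees and
cuts refer to $H$. By~(ii), we have $n=|V|\le18m$ and $\cut w\le8$. Put
\[
 \delta=\alpha\eta/4,\qquad h=\lceil(\log m)^2\rceil.
\]
Call $A\subseteq E$ \emph{$s$-balanced} if $|A|=ks$ and no color appears more
than $s$ times in $A$.

\smallskip\noindent\emph{A forest of small degree.}
Let $s$ be a positive integer, let $A$ be $s$-balanced, and suppose that
$x=\one_A/s$ satisfies $\cut{x-w}\le\eta/2$. We construct a random rainbow
forest $F\subseteq A$ with exactly $k$ edges such that $A\setminus F$ is
always $(s-1)$-balanced, $F$ always has maximum degree at most $19h$, and
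\begin{equation}\label{eq:bias}
 \cut{\E\one_F-x}\le\delta.
\end{equation}

Merge the color classes of $A$ up to $s$. From each merged class $C$ draw $h$
edges uniformly with replacement, all draws being independent. Starting from
zero, let each draw add $|C|/(sh)$ to the weight of the edge drawn. The
resulting weighting $y$ has mean $x$, and it always satisfies
$y(C)=|C|/s\le1$ and $y(E)=k$. For a set $S$ of $j$ vertices, $y(\partial S)$
is a sum of independent variables in $[0,1/h]$ with mean
$x(\partial S)\le9j$. By \eqref{eq:chernoff},
\[
 \Prob(\cut{y-x}>\delta)\le\sum_{j\ge1}2n^je^{-\delta^2hj/27}<1.
\]
Fix an outcome $y$ with $\cut{y-x}\le\delta$. Then $\cut{y-w}\le\eta$, so $y$
is a fractional $k$-forest by~(iii).

For $B\subseteq A$, adding the inequalities $y(E(U))\le|U|-1$ over the
components of $(V,B)$ shows that $y(B)$ is at most the graphic rank of $B$.
Also $y(B)\le k$, and $y(B)$ is at most the number of merged classes that
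meet $B$. Edmonds' theorem therefore applies to the matroid of forests in $A$
with at most $k$ edges and the partition matroid of the merged classes. It
gives a random forest $F$ with $\E\one_F=y$ that meets each merged class at
most once, and so is rainbow.

Since $|F|\le k$ and $\E|F|=k$, the forest always has $k$ edges. In the same
way it always meets each merged class of weight one. A color with $s$ edges
in $A$ forms such a class by itself, so $A\setminus F$ is $(s-1)$-balanced.
Finally, every edge of $F$ was drawn, and all but at most one of them lie in
classes larger than $s/2$, so they have weight at least $1/(2h)$. As
$y(\partial v)\le9$ for every vertex $v$, all degrees in $F$ are at most
$18h+1\le19h$.

\smallskip\noindent\emph{Repeating the construction.}
Put $T=m-d$, and begin with the $m$-balanced set $A_0=E$. Given an
$(m-t)$-balanced set $A_t$, put $x_t=\one_{A_t}/(m-t)$, so that $x_0=w$. If
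$t=T$ or $\cut{x_t-w}>\eta/2$, stop and set $\tau=t$. Otherwise choose a
random forest $F_t\subseteq A_t$ as above, let $y_t$ be the mean of
$\one_{F_t}$ given the earlier choices, and put $A_{t+1}=A_t\setminus F_t$.

For $t<\tau$ we have $(m-t-1)x_{t+1}=(m-t)x_t-\one_{F_t}$, and hence
\begin{equation}\label{eq:step}
 x_{t+1}-x_t=\frac{x_t-y_t}{m-t-1}+z_{t+1},\qquad\text{where }
 z_{t+1}=\frac{y_t-\one_{F_t}}{m-t-1}.
\end{equation}
The denominators are at least $d\ge\alpha m$. Set $z_j=0$ for $\tau<j\le T$.
Each $z_j$ has mean zero given the preceding ones. Both $\one_{F_t}$ and its
mean $y_t$ put weight at most $19h$ on each set $\partial v$, so
Lemma~\ref{lem:moment} applies with $\rho=38h/(\alpha m)$. It gives
\[
 \E\cut{z_1+\dots+z_T}^2=O_\varepsilon(h^2/\sqrt m)=o(1).
\]
Thus some outcome of the process has $\cut{z_1+\dots+z_T}\le\eta/4$. For this
outcome, summing \eqref{eq:step} over $t<\tau$ and using \eqref{eq:bias} gives
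\[
 \cut{x_\tau-w}\le m\cdot\frac{\delta}{\alpha m}+\frac\eta4=\frac\eta2.
\]
By the stopping rule, $\tau=T$.

We have found $m-d$ edge-disjoint rainbow forests in $H$ with $k$ edges each.
At most $d$ of them meet $R$, and by~(i) the rest are forests of $G$. Since
$m-2d\ge(1-\varepsilon)m$ for large $m$, the proof is complete.
\end{proof}

\end{document}
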